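\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,latexsym}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\def\cS{{\cal S}}
\def\E{{\mathbb E}}
\def\HH{{\mathbb H}}
\def\RR{{\mathbb R}}
\def\CC{{\mathbb C}}
\def\W{{\bf W}}
\def\w{{\bf w}}
\def\s{{\bf s}}
\def\wh{\widehat}
\def\wt{\widetilde}
\def\ol{\overline}
\def\eps{\varepsilon}
\def\bb{b_{\rm BMD}}
\def\pf{\noindent{\bf Proof.} }
\def\qed{{\hfill $\Box$ \bigskip}}

\begin{document}
\title{\bf A jump problem on slit domains and the locality\\ of stochastic Komatu-Loewner evolutions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $D$ be the upper half plane with finitely many disjoint horizontal segments removed. Chen and Fukushima proved that the stochastic Komatu-Loewner evolution ${\rm SKLE}_{\alpha,-\bb}$ on such domains, with $\alpha$ a positive constant, is local exactly when $\alpha=\sqrt6$. We give a short proof by classical function theory and It\^o calculus.

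The proof rests on one estimate: an analytic function that vanishes at infinity, has constant imaginary part on each slit and has a small jump across a curve is itself small. Used on a curve that encloses the hull, this gives the continuity, the two-sided differentiability and the Komatu-Loewner equations for the conformal image of an evolution. No probabilistic representation of conformal maps, comparison of capacities or kernel convergence is needed. The properties of the evolution that we use, including the Lipschitz continuity of its coefficients, are proved along the way.
\end{abstract}

\medskip\noindent
{\bf AMS 2020 Mathematics Subject Classification}: Primary 60J67; Secondary 30C20, 30E25, 60H10

\smallskip\noindent
{\bf Keywords and phrases}: stochastic Komatu-Loewner evolution, locality, BMD domain constant, parallel slit mapping, jump problem

{\small \tableofcontents}

\section{Introduction}

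Schramm's process ${\rm SLE}_\kappa$ \cite{S} is the family of random hulls in the upper half plane $\HH$ that Loewner's equation produces from a Brownian motion of speed $\kappa$. Lawler, Schramm and Werner \cite{LSW1,LSW2} discovered that for $\kappa=6$ these hulls do not feel a deformation of the boundary until they reach it. This property is called {\it locality}. In multiply connected domains Loewner's equation is replaced by one that goes back to Komatu \cite{K}. Its chordal form is due to Bauer and Friedrich \cite{BF}. Chen, Fukushima and Rohde \cite{CFR} established it as a true ODE and expressed it through Brownian motion with darning (BMD). On this basis Chen and Fukushima \cite{CF} constructed the {\it stochastic Komatu-Loewner evolution} (SKLE) and characterized its locality. The purpose of this paper is a short proof of their theorem.

We begin with the setting. Let $N\ge0$, and let $C_1,\dots,C_N\subset\HH$ be disjoint horizontal segments with endpoints $z_j=x_j+iy_j$ and $z_j^r=x_j^r+iy_j$, $x_j<x_j^r$. The vectors $\s=(y_j,x_j,x_j^r)_{j\le N}$ form an open set $\cS\subset\RR^{3N}$, and $D(\s):=\HH\setminus\bigcup_jC_j$ is a {\it standard slit domain}. An {\it $\HH$-hull} is a bounded, relatively closed set $F\subset\HH$ with $\HH\setminus F$ simply connected. If $F\subset D(\s)$, the {\it canonical map} from $D(\s)\setminus F$ is the conformal map onto a standard slit domain that has the form $z+a/z+o(1/|z|)$ at infinity. The number $a$ is the {\it half-plane capacity} of $F$.

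Let $\Psi_\s(z,\xi)$ be the BMD-complex Poisson kernel of $D(\s)$; an analytic description is given in \S\ref{S:2.2}. For $\w=(\xi,\s)\in\RR\times\cS$ we write
\begin{equation}\label{e:V}
V_\w(z):=-2\pi\Psi_\s(z,\xi)=\frac{2}{z-\xi}-\bb(\w)+O(|z-\xi|),\qquad z\to\xi .
\end{equation}
The expansion defines the {\it BMD domain constant} $\bb$. For a constant $\alpha>0$ and a standard Brownian motion $B$, let $\w(t)=(\xi(t),\s(t))$, $0\le t<\zeta$, be the maximal solution of
\begin{gather}
d\xi(t)=\alpha\,dB_t-\bb(\w(t))\,dt,\label{e:sde}\\
\dot z_j(t)=V_{\w(t)}(z_j(t)),\qquad \dot z_j^r(t)=V_{\w(t)}(z_j^r(t)),\qquad 1\le j\le N,\label{e:slit}
\end{gather}
with $\w(0)=(\xi,\s)$. For $z\in D(\s)$ let $t_z$ be the lifetime of the solution of the {\it Komatu-Loewner equation}
\begin{equation}\label{e:KL}
\dot g_t(z)=V_{\w(t)}(g_t(z)),\qquad g_0(z)=z .
\end{equation}
The sets $F_t:=\{z\in D(\s):t_z\le t\}$, $t<\zeta$, form ${\rm SKLE}_{\alpha,-\bb}$ started from $(\xi,\s)$.

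Let $A\subset D(\s)$ be an $\HH$-hull with $\xi\notin\ol A$, and let $\Phi_A:D(\s)\setminus A\to D(\wt\s)$ be its canonical map. Denote by $\wt A\subset\RR$ the set of limit values of $\Phi_A$ at $\ol A$, and put
\[
\tau_A:=\zeta\wedge\inf\{t>0:\ol{F_t}\cap\ol A\ne\emptyset\}.
\]
The evolution has the {\it locality property} if the following holds for all $(\xi,\s)$ and $A$: the family $\{\Phi_A(F_t);\,t<\tau_A\}$, reparametrized to have capacity $2t$ at time $t$, has the law of the evolution started from $(\Phi_A(\xi),\wt\s)$ and restricted to $\{t<\tau_{\wt A}\}$. Theorem 6.11 of \cite{CF}, which is Theorem \ref{T:main} below, says that this is so precisely for $\alpha=\sqrt6$.

It\^o's formula gives this quickly once two things are known: the image hulls again obey \eqref{e:slit}--\eqref{e:KL}, and the maps linking the two evolutions are smooth in time. That is where the work lies. In \cite{CF}, a boundary integral formula gives a right derivative with respect to capacity, and a representation by BMD gives continuity in time. The derivative of the capacity comes from a comparison theorem, due to Drenning \cite{D} for arcs, and the slit equation from the implicit function theorem. Chen, Fukushima and Suzuki \cite{CFS} treat images in $\HH$ by an analysis of Brownian hitting times. The closest work to ours is that of Murayama \cite{M}. He obtains continuity from a version of Carath\'eodory's kernel theorem, characterizes the hulls generated by \eqref{e:KL}, and deduces locality at $\alpha=\sqrt6$ under general univalent maps. His proof still uses the BMD estimates of the appendix of \cite{CF}, the analysis of the flow in \cite[\S5]{CF} and the Lipschitz theorem of \cite[\S9]{CFR}. The theory is also the subject of the monograph \cite{CFM}, which we have not consulted; our comparisons are with the articles.

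Each of these proofs estimates the effect of a small and possibly very irregular piece of the hull. We work instead on a smooth curve that encloses the whole hull, where the given flow is plainly differentiable in time. The increment of the unknown maps solves a linear jump problem on this curve, and an elementary estimate for that problem transfers the differentiability. The capacity of the image is then read off from the resulting equation.

The tools are old. The estimate is a quantitative form of the usual uniqueness proof for parallel slit mappings (see \cite[Theorem IX.23]{T} and \cite[Proposition 2.3]{M}), combined with the Plemelj formula. Cutting and regluing along a curve is the idea of Schiffer's interior variation \cite{Sc}, and it underlies the description of SLE on moduli spaces in \cite{FK,Du}. The It\^o computation is that of \cite{LSW2} and \cite{CF}. Apart from textbook complex analysis, ODE theory and probability, we use two classical theorems.

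\begin{description}
\item[(F.1)] \cite[Theorems IX.22, IX.23]{T} Let $G\ni\infty$ be a domain in the Riemann sphere $\wh\CC$ whose complement has finitely many components. There is exactly one univalent function $f(z)=z+o(1)$, $z\to\infty$, on $G$ such that each component of $\wh\CC\setminus f(G)$ is a horizontal segment or a point. Like every conformal map, it matches the complementary components of $G$ and $f(G)$ one to one, and points with points.
\item[(F.2)] \cite[\S1.2]{P} If $f(z)=z+o(1)$ is univalent on $\{|z|>R\}$, then the image of this set contains $\{|z|>2R\}$.
\end{description}

Section \ref{S:2} proves the estimate and derives from it the Lipschitz continuity of $V_\w$. Section \ref{S:3} collects the properties of the flow \eqref{e:KL}. Lemma \ref{L:V} and most of Proposition \ref{P:flow} are known from \cite{CFR,CF}; we prove them so as not to depend on those papers. Section \ref{S:4} treats image hulls and locality. A dot denotes a derivative in time and a prime a derivative in the complex variable. A set or map is {\it symmetric} if it is invariant under, or commutes with, complex conjugation.

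\section{A jump problem on slit domains}\label{S:2}

\subsection{The basic estimate}\label{S:2.1}

For $\s\in\cS$ let $C_{N+j}$ be the mirror image of $C_j$. We call all $2N$ segments slits, and put
\[
K(\s):=\bigcup_{j=1}^{2N}C_j,\qquad \Omega(\s):=\wh\CC\setminus K(\s).
\]
An analytic function defined around the slits is {\it flat} if its imaginary part tends to a constant at each slit. If $C_j$ has midpoint $m_j$ and length $4r_j$, then
\begin{equation}\label{e:J}
J_j(\omega):=m_j+r_j(\omega+\omega^{-1})
\end{equation}
maps $\{|\omega|>1\}$ conformally onto $\CC\setminus C_j$ and sends $\mp1$ to the endpoints. For flat $f$, Schwarz reflection continues $f\circ J_j$ analytically across the unit circle. In particular $f$ is bounded near $C_j$ and has a value at each endpoint.

Let $\Gamma$ be a finite union of disjoint smooth Jordan curves in $\CC\setminus K(\s)$. We call $f$ {\it admissible} for $(\s,\Gamma)$ if it is analytic on $\Omega(\s)\setminus\Gamma$, flat, zero at $\infty$, and continues analytically across $\Gamma$ from either side. Its {\it jump} $[f]$ on each curve is the outer value minus the inner value.

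\begin{prop}\label{P:jump}
Fix $\s_0\in\cS$, a system of curves $\Gamma\subset\CC\setminus K(\s_0)$ and a closed set $Q\subset\wh\CC\setminus\Gamma$. There is a constant $c$ such that, for all $\s$ near $\s_0$ and all $f$ admissible for $(\s,\Gamma)$,
\[
\sup_{Q\setminus K(\s)}|f|\le c\,\sup_\Gamma\big|[f]\big| .
\]
\end{prop}

\pf If $\phi$ is a bounded non-constant analytic function on a domain $G\subset\wh\CC$, then $\phi(G)$ is bounded and open, and its boundary consists of limit values of $\phi$ at $\partial G$. Therefore
\begin{equation}\label{e:ray}
\hbox{every horizontal ray starting in $\phi(G)$ contains a limit value of $\phi$ at $\partial G$.}
\end{equation}

Enclose the slits of $\s_0$ in open rectangles $G_j$ whose closures are disjoint from each other and from $\Gamma$. We consider those $\s$ whose $j$th slit lies in a fixed compact neighborhood, inside $G_j$, of the $j$th slit of $\s_0$. Let $\delta:=\sup_\Gamma|[f]|$, orient the curves counterclockwise, and set
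\[
k(z):=\frac1{2\pi i}\int_\Gamma\frac{[f](\eta)}{z-\eta}\,d\eta .
\]
Then $[k]=[f]$ by the Plemelj formula, and $|k|\le c_1\delta$ on $Q\cup\bigcup_j\ol{G_j}$. So $\phi:=f-k$ is bounded and analytic on all of $\Omega(\s)$, with $\phi(\infty)=0$. Its limit values at the slits lie in $2N$ horizontal strips of width $2c_1\delta$. By \eqref{e:ray}, either $\phi\equiv0$ or these strips cover $\phi(\Omega(\s))$. The range of $\Im\phi$ is an interval containing $0$, whence $|\Im\phi|\le4Nc_1\delta$.

The interior gradient estimate for harmonic functions and $\phi(\infty)=0$ now give $|\phi|\le c_2\delta$ on the connected compact set $\wh\CC\setminus\bigcup_jG_j$. With $c:=c_1+c_2$ we thus have $|f|\le c\delta$ on $Q\setminus\bigcup_jG_j$ and on every $\partial G_j$.

It remains to bound $f$ on $G_j\setminus C_j$. Its limit values at the boundary of this domain lie in the disk $\{|w|\le c\delta\}$ or on one horizontal line. If $f$ took a value outside the disk, it would be non-constant, hence open, and would take such a value off the line. One of the two horizontal rays from that value would miss both the disk and the line, contrary to \eqref{e:ray}. \qed

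\subsection{BMD-complex Poisson kernel}\label{S:2.2}

The kernel $\Psi_\s(\cdot,\xi)$ is the analytic function on $D(\s)$ that vanishes at $\infty$ and has the BMD Poisson kernel as its imaginary part. The latter is positive and equals the ordinary Poisson kernel of $D(\s)$ plus a linear combination of the harmonic measures of the slits \cite[(5.2)]{CFR}. After reflection in $\RR$, therefore,
\begin{equation}\label{e:char}
V_\w\ \hbox{is flat},\qquad V_\w(\infty)=0,\qquad H_\w(z):=V_\w(z)-\frac2{z-\xi}\ \hbox{ is analytic on }\Omega(\s).
\end{equation}
Moreover $V_\w$ is symmetric, $\Im V_\w<0$ on $D(\s)$, and $\bb(\w)=-H_\w(\xi)$.

By \eqref{e:ray} at most one function satisfies \eqref{e:char}, so the reader may take \eqref{e:char} as the definition. Existence, symmetry and the sign then follow from {\bf(F.1)} in the variable $2/(z-\xi)$. BMD plays no further part.

\begin{lem}\label{L:V}
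\begin{description}
\item{\rm(i)} Let $\w_0=(\xi_0,\s_0)$. For $\w$ near $\w_0$, the functions $V_\w$ are uniformly bounded outside any given disk centered at $\xi_0$. Each of the following is Lipschitz in $\w$ near $\w_0$, in the supremum norm: $V_\w$ on a given compact subset of $\Omega(\s_0)\setminus\{\xi_0\}$; $H_\w$ near $\xi_0$; and $V_\w\circ J_j$ near the unit circle, where $J_j$ is formed with the slits of $\w$.
\item{\rm(ii)} $V_\w(z)=2/z+O(|z|^{-2})$ as $z\to\infty$, locally uniformly in $\w$.
\end{description}
\end{lem}

\pf (i) Take a small circle $\Gamma_0$ around $\xi_0$ and curves $\Gamma_j$ closely surrounding the slits of $\s_0$. The function equal to $H_\w$ inside $\Gamma_0$ and to $V_\w$ outside is admissible, with jump $2/(z-\xi)$. By Proposition \ref{P:jump} it is bounded away from $\Gamma_0$, uniformly for $\w$ near $\w_0$.

Let $\w_1=(\xi_1,\s_1)$ be a second point near $\w_0$. Let $\ell_j(z)=a_jz+d_j$, $a_j>0$, map the $j$th slit of $\s$ onto that of $\s_1$. The function
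\[
f:=\begin{cases}
H_{\w_1}-H_\w&\hbox{inside }\Gamma_0,\\
V_{\w_1}\circ\ell_j-V_\w&\hbox{inside }\Gamma_j,\quad 1\le j\le 2N,\\
V_{\w_1}-V_\w&\hbox{elsewhere}
\end{cases}
\]
is admissible for $\s$ and these curves. Its jump is $2/(z-\xi_1)-2/(z-\xi)$ on $\Gamma_0$ and $V_{\w_1}-V_{\w_1}\circ\ell_j$ on $\Gamma_j$. Both are $O(|\w_1-\w|)$, the second by the bound just proved and Cauchy's estimate. Hence $f=O(|\w_1-\w|)$ away from the curves. Since $\ell_j\circ J_j$ is the map \eqref{e:J} for $\s_1$, this gives all three assertions; the last extends to the inner side of the unit circle by reflection.

(ii) We have $V_\w(z)=a/z+O(|z|^{-2})$, locally uniformly by (i), and $a$ is real by symmetry. The residue theorem gives
\[
2\pi i\,(a-2)=\sum_{j=1}^{2N}\int_{|\omega|=1}V_\w\circ J_j\;dJ_j .
\]
On the unit circle $dJ_j$ is real and $\Im V_\w\circ J_j$ is constant. So the right side is real, and $a=2$. \qed

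In particular $\bb$ and the right sides of \eqref{e:slit} are locally Lipschitz. As $\alpha$ is constant, \eqref{e:sde}--\eqref{e:slit} is an ODE for $(\xi(t)-\alpha B_t,\s(t))$. It has a unique maximal solution for each path of $B$. If $\zeta<\infty$, this solution leaves every compact subset of $\RR\times\cS$.

\section{Komatu-Loewner flow and its hulls}\label{S:3}

A {\it doubled hull} for $\s$ is a non-empty, symmetric, compact, connected set $L\subset\CC\setminus K(\s)$ with connected complement. The map of {\bf(F.1)} on $\Omega(\s)\setminus L$ is symmetric, by uniqueness. Its image is therefore $\Omega(\s_1)\setminus E$, where $\s_1\in\cS$ and $E\subset\RR$ is the compact interval, possibly a point, that corresponds to $L$. We call it the canonical map of $L$. Its restriction to $\HH$ is the canonical map of the $\HH$-hull $L\cap\HH$.

A {\it driver} is a continuous path $\w(t)=(\xi(t),\s(t))$, $0\le t<\zeta$, in $\RR\times\cS$ that satisfies \eqref{e:slit}. Given a driver, write $V_t:=V_{\w(t)}$ and $\Omega_t:=\Omega(\s(t))$. We solve \eqref{e:KL} within $\Omega_t\setminus\{\xi(t)\}$ for all $z\in\Omega_0\setminus\{\xi(0)\}$, and set
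\[
t_{\xi(0)}:=0,\qquad L_t:=\{z\in\Omega_0:t_z\le t\},\qquad F_t=L_t\cap\HH .
\]

\begin{prop}\label{P:flow} Let $0\le t<u<\zeta$.
\begin{description}
\item{\rm(i)} $L_t$ is a doubled hull, and $g_t$ is its canonical map. The image of $g_t$ is $\Omega_t\setminus E_t$ with $\xi(t)\in E_t$, and the set $\{(t,x):x\in E_t\}$ is closed in $[0,\zeta)\times\wh\CC$. The capacity of $F_t$ is $2t$. If $0<t_z<\zeta$, then $g_v(z)\to\xi(t_z)$ as $v\uparrow t_z$.
\item{\rm(ii)} The set $g_t(F_u\setminus F_t)$ is non-empty and shrinks to $\xi(t)$ as $u\downarrow t$. Consequently the hulls determine the driver.
\item{\rm(iii)} $L_t\cap\RR\subset\ol{F_u}$.
\end{description}
\end{prop}

\pf (i) The field $V_t$ is jointly continuous and analytic in $z$. It vanishes at $\infty$ and is real on $\RR$. Near a slit we substitute $z=J_t(\omega)=m(t)+r(t)(\omega+\omega^{-1})$, a variant of the square root substitution in \cite[Lemma 5.3]{CF}. The equation $\dot z=V_t(z)$ becomes
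\[
\dot\omega=\omega\,\frac{n_t(\omega)}{r(t)(\omega-\omega^{-1})},\qquad n_t:=V_t\circ J_t-\dot J_t .
\]
Equation \eqref{e:slit} says exactly that $n_t(\pm1)=0$. So the new field is analytic near the unit circle, and it is jointly continuous by Lemma \ref{L:V} and Cauchy's formula. On the circle $\Im n_t$ is constant, hence zero, so the field is tangent to the circle.

Thus the flow extends continuously to the compact surfaces obtained from $\Omega_t$ by attaching a circle at each slit, with $\xi(t)$ as the only singular point. The circles, the real line and $\infty$ are invariant. A maximal solution eventually leaves every compact subset of the domain of the equation. Hence a solution can end prematurely, in either direction of time, only by converging to $\xi$.

Let $E_t$ consist of $\xi(t)$ and the points of $\Omega_t$ from which the solution cannot be run back to time $0$. Since $|\Im z|$ increases backward in time, $E_t\subset\RR$. Real solutions keep their order, so $E_t$ is an interval. The domain of a flow is open; hence $\{(t,x):x\in E_t\}$ is closed, and $L_t$ is a compact set that avoids the slits and $\infty$.

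Now $g_t$ maps $\Omega_0\setminus L_t$ conformally onto $\Omega_t\setminus E_t$, slit to slit. The latter is a domain with $2N+1$ complementary components, so the former is too, and $L_t$ is a doubled hull. Integrating Lemma \ref{L:V}(ii) gives $g_t(z)=z+2t/z+O(|z|^{-2})$.

(ii) The set in question is the hull at time $u-t$ of the driver $\w(t+\cdot)$. It has positive capacity, so it is non-empty. The doubled hulls of this driver are compact and decrease to $\{\xi(t)\}$ as $u\downarrow t$. So $\xi(t)$ can be read off from the hulls, and so can $\s(t)$ by (i).

(iii) Let $x\in L_t\cap\RR$; we may assume $t=t_x$. Suppose a small disk $U$ centered at $x$ misses $F_u$. For $v\le t$ we have $0<\Im g_v(z)\le\Im z$ on $U\cap\HH$, so $g_v$ extends analytically to $U$ by reflection. The extensions are uniformly bounded by {\bf(F.2)}. If $t>0$, Vitali's theorem gives $g_t(x)=\lim_{v\uparrow t}g_v(x)=\xi(t)$; if $t=0$, then $g_t(x)=\xi(t)$ trivially. So $g_t(U)$ is a neighborhood of $\xi(t)$ that misses $g_t(F_u\setminus F_t)$. This contradicts (ii). \qed

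For a symmetric open set $O\ni\xi(0)$, part (iii) shows that
\begin{equation}\label{e:exit}
T_O:=\zeta\wedge\inf\{t:L_t\not\subset O\}=\zeta\wedge\inf\{t:\ol{F_t}\not\subset O\}.
\end{equation}
Since $L_t=\bigcap_{u>t}L_u$ and these sets are compact, $L_t\subset O$ holds exactly for $t<T_O$.

\section{Locality of SKLE}\label{S:4}

\subsection{Komatu-Loewner equations for image hulls}\label{S:4.1}

Fix two slit vectors $\s$ and $\wt\s$, possibly with different numbers of slits. Let $O\subset\CC\setminus K(\s)$ and $\wt O\subset\CC\setminus K(\wt\s)$ be symmetric open sets, and let $\Phi:O\to\wt O$ be a symmetric conformal bijection with $\Phi(O\cap\HH)\subset\HH$. A driver is {\it in $O$} if $\s(0)=\s$ and all its doubled hulls lie in $O$. It is {\it maximal in $O$} if no driver in $O$ extends it to a longer time interval. The same terms apply to $\wt O$ and $\wt\s$.

Let $\w(t)$, $t<\tau$, be a driver in $O$. A compact plane set is connected with connected complement exactly when it is a decreasing intersection of closed Jordan domains. Hence $\wt L_t:=\Phi(L_t)$ is a doubled hull for $\wt\s$. Let
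\[
\wt g_t:\ \Omega(\wt\s)\setminus\wt L_t\to\Omega(\wt\s(t))\setminus\wt E_t
\]
be its canonical map, and define
\[
O_t:=g_t(O\setminus L_t)\cup E_t=\Omega_t\setminus g_t(\Omega_0\setminus O),\qquad
h_t:=\wt g_t\circ\Phi\circ g_t^{-1}\quad\hbox{on }O_t\setminus E_t .
\]
The set $\{(t,z):z\in O_t\}$ is open, because the flow is continuous up to the slits. As $z$ approaches $E_t$, $h_t(z)$ approaches $\wt E_t\subset\RR$, and likewise for $h_t^{-1}$. By Schwarz reflection $h_t$ extends to a symmetric univalent function on $O_t$ with $h_t(E_t)=\wt E_t$. Note that $h_0=\Phi$. We put
\[
\wt\xi(t):=h_t(\xi(t)),\quad \wt\w(t):=(\wt\xi(t),\wt\s(t)),\quad \wt V_t:=V_{\wt\w(t)},\quad \lambda_t:=h_t'(\xi(t))^2>0 .
\]

\begin{thm}\label{T:image}
\begin{description}
\item{\rm(i)} Near the graph of $\xi$, the functions $h_t(z)$, $h_t'(z)$, $h_t''(z)$ and $\dot h_t(z)$ exist and are jointly continuous, and
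\begin{equation}\label{e:hdot}
\dot h_t(\xi(t))=-3h_t''(\xi(t))+h_t'(\xi(t))\,\bb(\w(t))-\lambda_t\,\bb(\wt\w(t)).
\end{equation}
\item{\rm(ii)} Let $\sigma(t):=\int_0^t\lambda_v\,dv$. Then $\Phi_*\w:=\wt\w\circ\sigma^{-1}$, defined on $[0,\sigma(\tau))$, is a driver in $\wt O$, and its doubled hull at time $\sigma(t)$ is $\Phi(L_t)$. In particular $\Phi(F_t)$ has capacity $2\sigma(t)$.
\end{description}
\end{thm}

\pf It suffices to consider times less than a given $T<\tau$. We may then shrink $O$ to a relatively compact symmetric neighborhood of $L_T$, so that $\wt O$ is bounded. By {\bf(F.2)} applied to $\wt g_t$, the functions $h_t$ are uniformly bounded.

\smallskip\noindent
{\it Step 1: continuity.} Fix $t$. Choose a smooth Jordan curve $\Gamma$ whose interior $G$ satisfies $E_t\subset G$ and $\ol G\subset O_t$, and put $\wt\Gamma:=h_t(\Gamma)$. Let $u=t+\eps\ge0$, with $\eps$ small and of either sign. Then $h_u$ is defined on a fixed connected neighborhood $U$ of $\ol G$, and $L_u$ lies in the neighborhood $L_t\cup g_t^{-1}(G\setminus E_t)$ of $L_t$. So $\theta:=g_u\circ g_t^{-1}$ is defined on $\Gamma$, while $\wt\theta:=\wt g_u\circ\wt g_t^{-1}$ is defined at all points of $\Omega(\wt\s(t))$ on or outside $\wt\Gamma$ and is flat. On $\Gamma$ we have
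\begin{equation}\label{e:glue}
\wt\theta\circ h_t=h_u\circ\theta,\qquad \theta(z)=z+\eps V_t(z)+o(\eps)\quad\hbox{uniformly},
\end{equation}
by the definition of $h$ and by \eqref{e:KL}. The function
\[
p_\eps:=\begin{cases}
\wt\theta-{\rm id}&\hbox{outside }\wt\Gamma,\\
(h_u-h_t)\circ h_t^{-1}&\hbox{inside }\wt\Gamma
\end{cases}
\]
is admissible for $(\wt\s(t),\wt\Gamma)$. By \eqref{e:glue} and Cauchy's estimates for $h_u$, its jump is
\begin{equation}\label{e:jump}
[p_\eps](h_t(z))=h_u(\theta(z))-h_u(z)=\eps\,h_u'(z)V_t(z)+o(\eps),\qquad z\in\Gamma .
\end{equation}
This is $O(\eps)$. By Proposition \ref{P:jump}, $h_u\to h_t$ on $G$ as $u\to t$. By Vitali's theorem the convergence is locally uniform on $U$. We may therefore replace $h_u'$ by $h_t'$ in \eqref{e:jump}.

\smallskip\noindent
{\it Step 2: the derivative.} Inside $\wt\Gamma$, the only singularity of $(h_t'V_t)\circ h_t^{-1}$ is a simple pole at $\wt\xi(t)$ with residue $2\lambda_t$. The same is true of $\lambda_t\wt V_t$. Hence
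\[
q:=\begin{cases}
\lambda_t\wt V_t&\hbox{outside }\wt\Gamma,\\
\lambda_t\wt V_t-(h_t'V_t)\circ h_t^{-1}&\hbox{inside }\wt\Gamma
\end{cases}
\]
is admissible, and $[p_\eps-\eps q]=o(\eps)$. By Proposition \ref{P:jump} again, $p_\eps=\eps q+o(\eps)$ uniformly away from $\wt\Gamma$. On the two sides of the curve this reads
\begin{align}
\wt\theta(z)&=z+\eps\lambda_t\wt V_t(z)+o(\eps)&&\hbox{outside $\wt\Gamma$, uniformly up to the slits},\label{e:out}\\
\dot h_t&=\lambda_t\wt V_t\circ h_t-h_t'V_t&&\hbox{in }G.\label{e:in}
\end{align}

Step 1 shows that $h$, $h'$ and $h''$ are jointly continuous, so $\wt\xi$ and $\lambda$ are continuous. By \eqref{e:out}, so is $\wt\s$. By Proposition \ref{P:flow}(i) the same $G$ serves for all times near $t$. The right side of \eqref{e:in} is jointly continuous on a small circle around $\xi(t)$, by Lemma \ref{L:V}, and hence inside it, by Cauchy's formula.

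Write $h'$, $h''$ for the derivatives of $h_t$ at $\xi(t)$, and $x=z-\xi(t)$. By \eqref{e:V},
\begin{align*}
\lambda_t\wt V_t(h_t(z))&=2h'/x-h''-\lambda_t\bb(\wt\w(t))+O(|x|),\\
h_t'(z)V_t(z)&=2h'/x+2h''-h'\,\bb(\w(t))+O(|x|).
\end{align*}
Subtraction gives \eqref{e:hdot} and completes the proof of (i).

\smallskip\noindent
{\it Step 3: the slits.} We differentiate the endpoints as extreme values, by the familiar envelope argument. Let $J$ be the map \eqref{e:J} for the $j$th slit of $\wt\s(t)$. The $j$th slit of $\wt\s(u)$ is the image of the unit circle under $\wt\theta\circ J$. By \eqref{e:out} its left endpoint has real part
\[
\wt x_j(u)=\min_{|\omega|=1}\Re\big(J(\omega)+\eps\lambda_t\wt V_t\circ J(\omega)\big)+o(\eps).
\]
On the circle $\Re J$ attains its minimum $\wt x_j(t)$ only at $-1$. So any minimizers $\omega_\eps$ tend to $-1$ as $\eps\to0$, and the minimum above lies between
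\[
\wt x_j(t)+\eps\lambda_t\Re\wt V_t\circ J(\omega_\eps)\qquad\hbox{and}\qquad \wt x_j(t)+\eps\lambda_t\Re\wt V_t\circ J(-1).
\]
These differ by $o(\eps)$. The height of the slit is $\Im\wt\theta\circ J(-1)$, to which \eqref{e:out} applies directly. Thus $\frac{d}{dt}\wt z_j(t)=\lambda_t\wt V_t(\wt z_j(t))$. The right endpoint is treated with a maximum. So $\Phi_*\w$ is a driver.

\smallskip\noindent
{\it Step 4: the hulls.} Since $\Gamma$ may be drawn arbitrarily close to $E_t$, \eqref{e:out} yields
\[
\partial_t\wt g_t(z)=\lambda_t\wt V_t(\wt g_t(z)),\qquad z\in\Omega(\wt\s)\setminus\wt L_t .
\]
Also $\wt g_0={\rm id}$. So $\wt g_t(z)$ is the solution of \eqref{e:KL} for $\Phi_*\w$ at time $\sigma(t)$. If $z\notin\wt L_t$, this solution avoids $\wt\xi(v)\in\wt E_v$ for all $v\le t$, and its lifetime exceeds $\sigma(t)$. If $z=\Phi(y)$ with $0<t_y\le t$, then $\wt g_v(z)=h_v(g_v(y))\to\wt\xi(t_y)$ as $v\uparrow t_y$, so its lifetime is $\sigma(t_y)$. The remaining point of $\wt L_t$ is $\wt\xi(0)$. This identifies the doubled hull, and Proposition \ref{P:flow}(i) gives the capacity. \qed

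\begin{cor}\label{C:max}
\begin{description}
\item{\rm(i)} $\Phi_*$ is a bijection from the drivers in $O$ onto the drivers in $\wt O$, with inverse $(\Phi^{-1})_*$. If $\w$ is maximal in $O$, then $\Phi_*\w$ is maximal in $\wt O$.
\item{\rm(ii)} For fixed $t$, the condition $L_t\subset O$ is open in the uniform norm of $\w|_{[0,t]}$. Under this condition, $\wt\w(t)$, $h_t'(\xi(t))$ and $h_t''(\xi(t))$ are continuous functions of $\w|_{[0,t]}$.
\end{description}
\end{cor}

\pf (i) The drivers $\w$ and $(\Phi^{-1})_*\Phi_*\w$ have the same hulls, both parametrized by capacity. They coincide by Proposition \ref{P:flow}(ii), and the same holds with $\Phi$ and $\Phi^{-1}$ exchanged. A proper extension of $\Phi_*\w$ in $\wt O$ would be carried by $(\Phi^{-1})_*$ to a proper extension of $\w$ in $O$.

(ii) Solutions of an ODE depend continuously on the equation. So if a driver $\w_1$ is close to $\w$ on $[0,t]$, its doubled hull at time $t$ lies in a given neighborhood of $L_t$, and its flow is close to $g_t$ outside that neighborhood. Repeat Step 1 with the maps of $\w_1$ at time $t$ in place of those of $\w$ at time $u$. As $\w_1\to\w$ we have $\theta\to{\rm id}$ on $\Gamma$, so the jump tends to zero, and Proposition \ref{P:jump} gives the claim. \qed

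\subsection{Characterization of locality}\label{S:4.2}

Let $\xi\in O\cap\RR$. Denote by $\W$ the solution of \eqref{e:sde}--\eqref{e:slit} started from $(\xi,\s)$ and restricted to $[0,T_O)$. Denote by $\W^*$ the solution started from $(\Phi(\xi),\wt\s)$, driven by a Brownian motion $B^*$, and restricted to $[0,T_{\wt O})$.

The driver $\W$ is maximal in $O$. Indeed, suppose it had a proper extension in $O$. Then $T_O$ would be finite and $\W$ would converge in $\RR\times\cS$ at that time, so $T_O<\zeta$. We would also have $L_{T_O}\subset O$, which is impossible.

For a driver $\w$ put
\[
M_t(\w):=\xi(t)-\xi(0)+\int_0^t\bb(\w(v))\,dv .
\]
Equation \eqref{e:sde} says that $M(\W)=\alpha B$.

\begin{lem}\label{L:ito} Almost surely, for $t<T_O$,
\begin{equation}\label{e:ito}
M_{\sigma(t)}(\Phi_*\W)=\alpha\int_0^th_v'(\xi(v))\,dB_v+\frac{\alpha^2-6}{2}\int_0^th_v''(\xi(v))\,dv .
\end{equation}
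\end{lem}

\pf By Corollary \ref{C:max}(ii) the integrands are adapted and $T_O$ is a stopping time of the Brownian filtration, hence predictable. For close times $u<v$ and $\Delta:=\xi(v)-\xi(u)$, Theorem \ref{T:image}(i) gives
\[
\wt\xi(v)-\wt\xi(u)=\int_u^v\dot h_r(\xi(v))\,dr+h_u'(\xi(u))\Delta+\tfrac12h_u''(\xi(u))\Delta^2+o(\Delta^2),
\]
uniformly on compact subintervals of $[0,T_O)$. Summing over fine partitions, we obtain It\^o's formula
\[
d\wt\xi(t)=h_t'(\xi(t))\,d\xi(t)+\Big(\dot h_t(\xi(t))+\frac{\alpha^2}{2}h_t''(\xi(t))\Big)dt .
\]
Insert \eqref{e:sde} and \eqref{e:hdot}. The terms with $\bb(\w(t))$ cancel, and the term $\lambda_t\bb(\wt\w(t))\,dt$ belongs to the left side of \eqref{e:ito}. \qed

\begin{prop}\label{P:law}
\begin{description}
\item{\rm(i)} If $\alpha=\sqrt6$, then $\Phi_*\W$ and $\W^*$ have the same law, lifetimes included.
\item{\rm(ii)} If $\alpha\ne\sqrt6$ and $\Phi''(\xi)\ne0$, then their laws differ.
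\end{description}
\end{prop}

\pf (i) The local martingale $\int_0^th_v'(\xi(v))\,dB_v$ has quadratic variation $\sigma(t)$. By the Dambis-Dubins-Schwarz theorem \cite[\S V.1]{RY} it equals $B^*_{\sigma(t)}$ for a Brownian motion $B^*$ on an enlarged probability space. We use this $B^*$ to drive $\W^*$. By \eqref{e:ito}, the driver $\Phi_*\W$ satisfies $M(\Phi_*\W)=\sqrt6\,B^*$ throughout its lifetime, and it is in $\wt O$. By uniqueness it is an initial piece of $\W^*$. By Corollary \ref{C:max}(i) it is maximal in $\wt O$, so it is the whole of $\W^*$.

(ii) For $0<\delta<|\Phi''(\xi)|$, let $\rho>0$ be the first time at which one of
\[
t,\qquad |\W(t)-\W(0)|,\qquad |h_t'(\xi(t))-\Phi'(\xi)|,\qquad |h_t''(\xi(t))-\Phi''(\xi)|
\]
reaches $\delta$. Fix two concentric disks in $O$ centered at $\xi$. While the first two quantities are small, $V_t$ is bounded outside the inner disk by a constant (Lemma \ref{L:V}), and a solution starting outside the outer disk has no time to reach the inner one. Hence $\rho<T_O$ if $\delta$ is small enough. On $[0,\rho]$ both integrands in \eqref{e:ito} are bounded, and the second has the sign of $\Phi''(\xi)$. With $S:=\sigma(\rho)$ we get
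\begin{equation}\label{e:mean}
\E\big[M_S(\Phi_*\W)\big]=\frac{\alpha^2-6}2\,\E\int_0^\rho h_v''(\xi(v))\,dv\ne0 .
\end{equation}

By Corollary \ref{C:max}, $\W|_{[0,t]}$ is recovered measurably from $\Phi_*\W|_{[0,\sigma(t)]}$ by means of $(\Phi^{-1})_*$. So $S$ is given by a stopping rule applied to the path $\Phi_*\W$. It is bounded and smaller than the lifetime of that path. If $\W^*$ had the same law, the same rule applied to $\W^*$ would give a bounded stopping time $S^*$ for $B^*$. The left side of \eqref{e:mean} would then equal $\alpha\E[B^*_{S^*}]=0$, a contradiction. \qed

\begin{thm}[Chen and Fukushima]\label{T:main}
Let $\alpha>0$ be a constant. The locality property holds for ${\rm SKLE}_{\alpha,-\bb}$ if and only if $\alpha=\sqrt6$.
\end{thm}

\pf Let $A\subset D(\s)$ be an $\HH$-hull with mirror image $A^*$, and let $\xi\in\RR\setminus\ol A$. By reflection, $\Phi_A$ extends to a symmetric conformal map $\Phi$ of
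\[
O:=\CC\setminus\big(K(\s)\cup\ol A\cup\ol{A^*}\big)\qquad\hbox{onto}\qquad\wt O:=\CC\setminus\big(K(\wt\s)\cup\wt A\big).
\]
By \eqref{e:exit}, $T_O=\tau_A$ and $T_{\wt O}=\tau_{\wt A}$. By Theorem \ref{T:image}(ii), the hulls of $\Phi_*\W$ are the sets $\Phi_A(F_t)$, $t<\tau_A$, parametrized by capacity.

Laws of hull families refer to the usual $\sigma$-field, generated by the lifetime and the events $\{F_t\cap Q=\emptyset\}$ with $Q\subset\HH$ compact. The map from drivers to hull families is Borel, and it is one to one by Proposition \ref{P:flow}(ii). Its inverse is therefore Borel, by the Lusin-Souslin theorem. So locality means that $\Phi_*\W$ and $\W^*$ have the same law for all $(\xi,\s)$ and $A$.

\smallskip\noindent
{\bf ``If'' part.} This is Proposition \ref{P:law}(i).

\smallskip\noindent
{\bf ``Only if'' part.} Let $\alpha\ne\sqrt6$, and take any $\s$ and any non-empty $A$. If $\Phi''$ vanished identically on the domain $O$, the normalization would make $\Phi$ the identity. This is impossible, because $\Im\Phi_A$ tends to $0$ at $\HH\cap\partial A$. Hence $\Phi''(\xi)\ne0$ for all $\xi\in\RR\setminus\ol A$ apart from isolated points. By Proposition \ref{P:law}(ii), locality fails for each such $\xi$. \qed

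\begin{remark}\rm {\bf (Other maps and other numbers of slits)}
Proposition \ref{P:law}(i) does not require $\Phi$ to be a canonical map, and so it also gives locality under univalent maps between domains of different connectivity, which is due to Murayama \cite[Theorem 4.9]{M}. For example, let $\wt\s$ have no slits and let $\Phi$ be the identity on $O=\CC\setminus K(\s)$. Then $T_O=\zeta$. Thus ${\rm SKLE}_{\sqrt6,-\bb}$, over its whole lifetime, is a time change of ${\rm SLE}_6$ run until its hull meets a slit; compare \cite[Theorem 4.2]{CFS}. When neither domain has slits, Proposition \ref{P:jump} reduces to the Plemelj formula and Liouville's theorem, and we recover the locality of ${\rm SLE}_6$.
\end{remark}

\end{document}
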